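\documentclass[a4paper,11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{\bf\normalsize A SHORT PROOF OF CONSISTENCY FOR CONSTRAINED MAXIMUM LIKELIHOOD ESTIMATION OF ELLIPTICAL MIXTURES UNDER GENERAL DISTRIBUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A short proof is given of the theorem of Coretto and Hennig that the eigenvalue-ratio constrained maximum likelihood estimator for elliptical mixtures converges to the set of population maximizers, for a data distribution $P$ that need not belong to the model. A single lemma, derived from Fatou's lemma, yields both the existence of population maximizers and almost sure convergence. No uniform law of large numbers, Glivenko--Cantelli theorem or covering argument is used, and only one of the four original assumptions is needed. The proof also identifies exactly when the estimator exists in large samples, which the original assumptions do not guarantee.
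\end{abstract}

\section{Introduction}\label{sec:intro}

A common way to cluster data is to fit a finite mixture by maximum likelihood (ML) and to read its components as clusters. The components are usually Gaussian, Student-t, or members of another family of elliptically symmetric distributions (ESD). Since the distribution $P$ of the data will rarely be such a mixture, one would like to know that the ML estimator (MLE) stabilizes in large samples for general $P$.

Mixture likelihoods are unbounded when a scatter matrix may shrink freely \cite{kw56}. A standard remedy is the eigenvalue-ratio constraint (ERC), for which Hathaway \cite{hathaway85} proved consistency in the univariate Gaussian model; see \cite{chen17} for a review of ML theory for mixtures. For general $P$ the target is the set of maximizers of the expected log-likelihood, in analogy with Pollard's theorem on $K$-means \cite{pollard81}. Convergence to this set was proved for Gaussian mixtures in \cite{ggmm15,ch17}. Coretto and Hennig \cite[Theorem 3]{ch25} extended it to mixtures of ESDs, and their theorem is the subject of this paper.

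The constrained parameter space is not compact, and the main obstacle is that all scatter matrices can still shrink together. In \cite{ch25} the eigenvalues and then the centers are confined to compact sets. Each step is carried out for $P$ and then transferred to the sample by means of a Vapnik--Chervonenkis class, after which a uniform law of large numbers and an argmax argument are applied. Liu, Li, Liu and Pu \cite{lllp19} treat correctly specified mixtures with a common scale. They also proceed in stages: small scales are excluded by a Glivenko--Cantelli bound on the number of observations in small balls, and the remaining parameters by a finite covering.

This paper contributes the following.
\begin{enumerate}[label=(\textit{\roman*})]
\item We replace these stages by one deterministic statement, Lemma~\ref{lem:main}, which serves the population and the sample alike. The point is that when the smallest eigenvalue $\lambda$ tends to zero, the log-density \emph{divided by $\log(1/\lambda)$} stays bounded above. Fatou's lemma therefore applies to degenerating parameters too, and nothing has to be estimated uniformly.
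\item We obtain a condition on the atoms of $P$ and the tail of the ESD that, in the setting of the theorem, is necessary and sufficient for the MLE to exist in large samples. The theorem in \cite{ch25} is a statement about sequences of MLEs, so this condition does not have to be added to its hypotheses. It cannot be omitted from a claim that such sequences exist, see Remark~\ref{rmk:example}.
\end{enumerate}

Several ingredients are borrowed. The distinction between exploding scales, vanishing scales and escaping centers, and the comparison with $K-1$ components, are as in \cite{ggmm15,ch17,ch25}; the comparison goes back to \cite{pollard81}. One-sided likelihood bounds and the treatment of escaping components as lost mass come from \cite{wald49,kw56}. Cuesta and Matr\'an \cite{cm88} proved consistency of $K$-means through Skorokhod's representation. D\"umbgen, Samworth and Schuhmacher \cite{dss11} derived consistency of the log-concave MLE from its behavior along deterministic sequences of distributions. For a single Student-t component, conditions of the kind in (\textit{ii}) are due to Kent and Tyler \cite{kt91}; see also \cite{dsw09}.

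Section~\ref{sec:model} sets up the model and recalls the theorem. Section~\ref{sec:finite} derives the necessary condition for existence of the MLE. Section~\ref{sec:asy} contains the consistency proof, and Section~\ref{sec:conclusion} some final comments.

\section{Mixtures of elliptically symmetric distributions}\label{sec:model}

Let $g:[0,\infty)\to[0,\infty)$ be non-increasing with $\int_{\R^p}g(\|x\|^2)\,dx=1$, so that $g(0)>0$ and $g(t)\to0$ as $t\to\infty$. We take $g$ left-continuous, hence upper semicontinuous. This only fixes a version of the density (see Appendix~\ref{app}) and is weaker than the continuity used in the proofs of \cite{ch25}. For $\mu\in\R^p$ and a symmetric positive definite matrix $\Sigma$, put
\[
f(x;\mu,\Sigma)=\det(\Sigma)^{-1/2}\,g\big((x-\mu)^{\mathsf T}\Sigma^{-1}(x-\mu)\big),
\qquad
\psi(x;\theta)=\sum_{k=1}^K\pi_kf(x;\mu_k,\Sigma_k).
\]
Here $\theta=(\pi_k,\mu_k,\Sigma_k)_{k\le K}$, with $\pi_k\ge0$ and $\sum_k\pi_k=1$, is a point of a Euclidean space with distance $d$. Let $\lmin(\theta)$ and $\lmax(\theta)$ be the smallest and the largest of all eigenvalues of $\Sigma_1,\dots,\Sigma_K$. For a fixed $\gamma\ge1$, the ERC defines the parameter space
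\[
\Theta_K=\{\theta:\ \lmax(\theta)\le\gamma\lmin(\theta)\}.
\]
For $\theta\in\Theta_K$ and $\lambda=\lmin(\theta)$, monotonicity of $g$ gives
\begin{equation}\label{eq:bound}
\psi(x;\theta)\le\lambda^{-p/2}\,g\!\left(\frac{\min_k\|x-\mu_k\|^2}{\gamma\lambda}\right)\le\lambda^{-p/2}g(0).
\end{equation}

\subsection{The estimator and its population version}

For a distribution $Q$ on $\R^p$ define
\[
L(\theta,Q)=\int\log\psi(x;\theta)\,dQ(x)\in[-\infty,\infty),
\qquad
L_K(Q)=\sup_{\theta\in\Theta_K}L(\theta,Q),
\]
and $L_0(Q)=-\infty$. Duplicating a component shows that $L_K(Q)$ is non-decreasing in $K$.

Let $X_1,X_2,\dots$ be i.i.d.\ with distribution $P$, and let $P_n$ be the empirical distribution of $X_1,\dots,X_n$. The sample log-likelihood $\ell_n(\theta)=L(\theta,P_n)$ is upper semicontinuous on $\Theta_K$. By a \emph{sequence of maximizers} we mean random vectors $\theta_n$ that maximize $\ell_n$ over $\Theta_K$ on events $\Omega_n$ with $\Pr[\Omega_n]\to1$. Their target and its neighborhoods are
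\[
S=\{\theta\in\Theta_K:\ L(\theta,P)=L_K(P)\},
\qquad
S_\eps=\{\theta\in\Theta_K:\ d(\theta,S)\le\eps\}.
\]

\subsection{The theorem of Coretto and Hennig}

Assumptions 2--5 of \cite{ch25} are:
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item $P(A)<1$ whenever $A$ has at most $K$ points;
\item $\int\log g(\|x\|^2)\,dP(x)>-\infty$;
\item $g(\beta/y)=o(y)$ as $y\searrow0$, for each $\beta>0$;
\item $L_{K-1}(P)<L_K(P)$.
\end{enumerate}
Their Theorem 3 asserts that under (C1)--(C4) every sequence of maximizers satisfies
\begin{equation}\label{eq:goal}
\Pr[d(\theta_n,S)<\eps]\longrightarrow1\qquad\text{for all }\eps>0.
\end{equation}
(The neighborhood displayed in \cite{ch25} asks for closeness to all points of $S$. Closeness to some point is meant, as the accompanying text says and as label switching requires.) We shall prove \eqref{eq:goal} from (C4) alone.

\section{Finite sample existence: a necessary condition}\label{sec:finite}

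When all components shrink, the likelihood gains at observations that coincide with a center and loses at the others. The balance depends on two numbers,
\[
\alpha=\liminf_{t\to\infty}\frac{-\log g(t)}{\log t}\in[0,\infty],
\qquad
b(Q)=\min_{\#A\le K}Q(\R^p\setminus A).
\]
The minimum is attained by the $K$ heaviest atoms of $Q$, or by all atoms if there are fewer. We use the convention $0\cdot\infty=0$.

\begin{assumption}\label{asm:tail}
$\alpha\,b(P)>p/2$.
\end{assumption}

The next lemma shows that this assumption holds whenever there is a sequence of maximizers to speak of.

\begin{lemma}\label{lem:nec}\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $\alpha\,b(P_n)<p/2$, then $\ell_n$ is unbounded above on $\Theta_K$.
\item If a sequence of maximizers exists, then Assumption~\ref{asm:tail} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose data points $\mu_1,\dots,\mu_K$, possibly repeated, that attain $b(P_n)$, and let $R>0$ bound the diameter of the sample. Let $\theta^{(t)}$ have these centers, $\pi_k=1/K$ and $\Sigma_k=(R^2/t)I_p$. Then $KR^pt^{-p/2}\psi(X_i;\theta^{(t)})$ is at least $g(0)$ if $X_i$ is a center, and at least $g(t)$ otherwise. Hence, with $C$ independent of $t$,
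\[
\ell_n(\theta^{(t)})\ge C+\tfrac p2\log t+b(P_n)\log g(t),
\]
so that $\limsup_{t\to\infty}\ell_n(\theta^{(t)})/\log t\ge p/2-\alpha\,b(P_n)>0$.

(b) Suppose that $\alpha\,b(P)\le p/2$. By (a), $\ell_n$ has no maximizer if $b(P_n)=0$ or $b(P_n)<b(P)$. If $b(P)=0$, the former holds almost surely. If $b(P)=1$, the latter always holds. If $0<b(P)<1$ and $A$ attains $b(P)$, the latter holds when $P_n(A)>P(A)$, and by the central limit theorem for the binomial distribution this has probability tending to $1/2$. In each case $\Pr[\Omega_n]\to1$ is impossible.
\end{proof}

\begin{remark}[Gaussian and Student-t components]
In the Gaussian case $\alpha=\infty$, and Assumption~\ref{asm:tail} is (C1). For the Student-t with $\nu$ degrees of freedom $\alpha=(\nu+p)/2$, and the assumption says that any $K$ points together have mass less than $\nu/(\nu+p)$. For $K=1$ this is the bound on point masses in \cite{kt91,dsw09}. In both families the assumption holds for every $P$ without atoms.
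\end{remark}

\section{Asymptotic analysis for arbitrary $P$}\label{sec:asy}

\begin{assumption}\label{asm:gap}
$L_{K-1}(P)<L_K(P)$.
\end{assumption}

This is (C4). For $K=1$ it says that $L_1(P)>-\infty$, which follows from (C2). Apart from the ordinary strong law of large numbers, we use three textbook facts.
\begin{itemize}[itemsep=0pt]
\item \emph{Varadarajan's theorem} \cite[Theorem 11.4.1]{dudley02}: almost surely, $P_n\to P$ weakly.
\item \emph{Skorokhod's representation} \cite[Theorem 11.7.2]{dudley02}: if $Q_m\to P$ weakly on $\R^p$, then some probability space carries $Y_m\sim Q_m$ and $Y\sim P$ with $Y_m\to Y$ almost surely.
\item \emph{Fatou's lemma}: $\limsup\E W_m\le\E\limsup W_m$ if the $W_m$ are bounded above by a common constant. The value $-\infty$ is allowed.
\end{itemize}
Both theorems below follow directly from the next lemma.

\begin{lemma}\label{lem:main}
Let Assumption~\ref{asm:tail} hold, let $Q_m\to P$ weakly, and let $\theta_m\in\Theta_K$ be any parameters with
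\[
c:=\limsup_{m\to\infty}L(\theta_m,Q_m)>L_{K-1}(P).
\]
Then a subsequence of $(\theta_m)$ converges to some $\theta\in\Theta_K$ with $L(\theta,P)\ge c$.
\end{lemma}

\begin{proof}
Note that $c>-\infty$. Take $Y_m\to Y$ from Skorokhod's representation and write $\lambda_m=\lmin(\theta_m)$. The eigenvalues of $\Sigma_{mk}/\lambda_m$ lie in $[1,\gamma]$. Passing to a subsequence, we may therefore assume that
\[
L(\theta_m,Q_m)\to c,\qquad
\lambda_m\to\lambda\in[0,\infty],\qquad
\pi_{mk}\to\pi_k,\qquad
\Sigma_{mk}/\lambda_m\to V_k,
\]
and that, for some $J\subseteq\{1,\dots,K\}$, $\mu_{mk}\to\mu_k\in\R^p$ if $k\in J$ and $\|\mu_{mk}\|\to\infty$ if $k\notin J$. By \eqref{eq:bound}, $\lambda=\infty$ would give $c=-\infty$, so $\lambda<\infty$.

\medskip\noindent
\emph{Step (a): $\lambda>0$.} Suppose that $\lambda=0$. For $m$ so large that $\log(1/\lambda_m)\ge1$, put
\[
D_m=\frac1\gamma\min_k\|Y_m-\mu_{mk}\|^2,
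\qquad
W_m=\frac{\log g(D_m/\lambda_m)}{\log(1/\lambda_m)}.
\]
As $g\le g(0)$, the $W_m$ have a common upper bound and $\limsup W_m\le0$. The event $Y\notin\{\mu_k:k\in J\}$ has probability at least $b(P)$. On this event $D_m$ eventually exceeds some random $\delta>0$. Since $\log(\delta/\lambda_m)/\log(1/\lambda_m)\to1$, on this event
\[
\limsup W_m\le\limsup\frac{\log g(\delta/\lambda_m)}{\log(\delta/\lambda_m)}\le-\alpha.
\]
Now \eqref{eq:bound} and Fatou's lemma give
\[
\limsup\frac{L(\theta_m,Q_m)}{\log(1/\lambda_m)}
\le\frac p2+\E\limsup W_m
\le\frac p2-\alpha\,b(P)<0.
\]
This forces $c=-\infty$, a contradiction.

\medskip\noindent
\emph{Step (b): the limit.} We now have $\Sigma_{mk}\to\Sigma_k:=\lambda V_k$, and all these limits have their eigenvalues in $[\lambda,\gamma\lambda]$. By \eqref{eq:bound}, the variables $\log\psi(Y_m;\theta_m)$ have a common upper bound. The terms of $\psi(Y_m;\theta_m)$ with $k\notin J$ tend to zero, and $g$ is upper semicontinuous. So Fatou's lemma gives
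\begin{equation}\label{eq:limit}
c\le\E\log\sum_{k\in J}\pi_kf(Y;\mu_k,\Sigma_k).
\end{equation}
In particular $\sum_{k\in J}\pi_k>0$. Rescaling these weights to sum to one does not decrease the right-hand side, so $c\le L_{\#J}(P)$. As $c>L_{K-1}(P)$, we must have $\#J=K$. Thus $\theta_m\to\theta:=(\pi_k,\mu_k,\Sigma_k)_{k\le K}\in\Theta_K$, and \eqref{eq:limit} reads $c\le L(\theta,P)$.
\end{proof}

\begin{theorem}[Existence of population maximizers]\label{thm:exist}
Under Assumptions~\ref{asm:tail} and~\ref{asm:gap}, $L_K(P)$ is finite, $S$ is non-empty and compact, and $\sup_{\theta\in\Theta_K\setminus S_\eps}L(\theta,P)<L_K(P)$ for all $\eps>0$. For small $\eps$ the set $S_\eps$ is compact.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:main} with $Q_m=P$, every sequence with $L(\theta_m,P)\to L_K(P)$ has a limit point in $S$. Such sequences exist, every sequence in $S$ is one, and no sequence outside $S_\eps$ can be one. This proves the first sentence. For small $\eps$, $\lmin$ is bounded away from zero on $S_\eps$, which is then closed and bounded.
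\end{proof}

\begin{theorem}[Consistency]\label{thm:cons}
Let Assumption~\ref{asm:gap} hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Under Assumption~\ref{asm:tail}, the following holds almost surely. For every $\eps>0$ and all sufficiently large $n$, $\ell_n$ attains its maximum on $\Theta_K$, and all its maximizers lie in $S_\eps$.
\item Without any further assumption, every sequence of maximizers satisfies \eqref{eq:goal}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $\theta^\star\in S$. Almost surely, $P_n\to P$ weakly and $\ell_n(\theta^\star)\to L_K(P)$. Fix such an outcome, and $\eps>0$ so small that $S_\eps$ is compact. Then, for all large $n$,
\begin{equation}\label{eq:outside}
\ell_n(\theta)<\ell_n(\theta^\star)\qquad\text{for all }\theta\in\Theta_K\setminus S_\eps.
\end{equation}
Otherwise there would be $n_m\to\infty$ and $\theta'_m\notin S_\eps$ with $L(\theta'_m,P_{n_m})\ge\ell_{n_m}(\theta^\star)\to L_K(P)$. By Lemma~\ref{lem:main} these would have a limit point in $S$, which is impossible. The upper semicontinuous function $\ell_n$ attains its maximum over $S_\eps$, and \eqref{eq:outside} gives both claims.

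(b) If there is a sequence of maximizers, Lemma~\ref{lem:nec} supplies Assumption~\ref{asm:tail}. By (a), almost surely only finitely many of the events $\Omega_n\cap\{d(\theta_n,S)\ge\eps\}$ occur. Their probabilities therefore tend to zero, while $\Pr[\Omega_n]\to1$.
\end{proof}

Part (b) is Theorem 3 of \cite{ch25} with (C1)--(C3) removed. Part (a) strengthens the mode of convergence. Together with Lemma~\ref{lem:nec}, it shows that under (C4) the MLE exists with probability tending to one if and only if $\alpha\,b(P)>p/2$.

\begin{remark}[(C1)--(C4) do not imply existence]\label{rmk:example}
Take $p=1$, $K=2$ and Student-t components with $\nu=3$, so that $\alpha=2$. Let $P$ be the empirical distribution of the points $-1,-1,0,1,1$. Then (C1) and (C2) are immediate, and (C3) holds because $g(\beta/y)=O(y^2)$. With one component $\alpha\,b(P)=6/5>1/2$, so $L_1(P)$ is finite by Theorem~\ref{thm:exist}. With two components $\alpha\,b(P)=2/5<1/2$, so $L_2(P)=\infty$ by Lemma~\ref{lem:nec}(a). Thus (C4) holds, but $S$ is empty. Moreover $b(P_n)\to1/5$ almost surely, so $\ell_n$ is eventually unbounded.

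The existence statement \cite[Theorem 2]{ch25} is therefore false under (C1)--(C4) alone, and Theorem~\ref{thm:exist} is a corrected version. The consistency theorem is true as a statement about every sequence of maximizers, but it cannot be read as asserting that there is one.
\end{remark}

\begin{remark}[A fixed sample]
If $\alpha\,b(P_n)>p/2$, the MLE exists for the given sample. Indeed $L_K(P_n)>-\infty$, because $g$ is positive near zero. Let $r\ge1$ be minimal with $L_r(P_n)=L_K(P_n)$. Replacing $K$ by $r$ does not decrease $b(P_n)$, so Theorem~\ref{thm:exist} applied to $P_n$ gives a maximizer with $r$ components, and duplicating components gives one in $\Theta_K$. For distinct observations this recovers the bounds $n>K$ (Gaussian) and $n>K(1+p/\nu)$ (Student-t) of \cite[Remark 2]{ch25}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The proof of Theorem~\ref{thm:cons}(a) uses only two properties of the data: their empirical distribution converges weakly, and their log-likelihood converges at one population maximizer. Everything else is deterministic. Since only upper bounds on the log-density are needed, no integrable lower envelope is required, and generators with bounded support need no separate treatment. The further results of \cite{ch25}, which describe $S$ when $P$ consists of well separated subpopulations, concern a different question and have not been considered here.

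\appendix
\section{Generators that are not left-continuous}\label{app}

Let $g$ be any non-increasing generator. Put $\bar g(0)=g(0)$ and $\bar g(t)=\lim_{s\nearrow t}g(s)$ for $t>0$, and mark quantities computed from $\bar g$ with a bar. The two generators differ at no more than countably many points and define the same distributions. For $u>1$ we have $g(t)\le\bar g(t)\le g(t/u)$. If $\theta^u$ is obtained from $\theta$ by multiplying all scatter matrices by $u$, which preserves the ERC, then for every $Q$
\[
L(\theta,Q)\le\bar L(\theta,Q)\le L(\theta^u,Q)+\tfrac p2\log u.
\]
Taking suprema and letting $u\searrow1$ gives $\bar L_r(Q)=L_r(Q)$ for all $r$. Hence (C4) is unchanged, and every maximizer of $\ell_n$ also maximizes $\bar\ell_n$. So Theorem~\ref{thm:cons}(b) holds for $g$ with target $\bar S$. If $L(\cdot,P)$ is continuous, as is used in \cite{ch25}, the same inequalities give $\bar L(\cdot,P)=L(\cdot,P)$ and thus $\bar S=S$.

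\end{document}
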